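\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\ms}{\mathscr}
\newcommand{\coh}{\mathrm{coh}}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Flip-connectivity and the Baues problem for series-parallel zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tilings of a zonotope need not be connected by flips, and its proper subdivisions need not form a homotopy sphere. We prove that both statements hold for series-parallel zonotopes, and that each fails in every larger class closed under deletion, series extension and parallel extension. The converse gives an explicit counterexample to both, with twenty generators in eight directions in $\R^6$.
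\end{abstract}

\section{Introduction}

Tilings of zonotopes by parallelotopes occur as liftings of oriented matroids, as elements of higher Bruhat orders, and as states in models of quasicrystals \cite{RZ,Zie,DD}. The survey \cite{Rei} gives the background.

Two questions have guided the study of the set of all tilings of a $d$-dimensional zonotope with $n$ generators. The first is whether this set is connected by \emph{flips}. The second is whether the poset of proper subdivisions is homotopy equivalent to a sphere of dimension $n-d-1$. This is the \emph{generalized Baues problem} \cite{BKS} for cubes, also known as the \emph{extension space conjecture} \cite{SZ}. Flip-connectivity is known in the plane \cite{Ken}, for cyclic zonotopes \cite{Zie}, and when the generators take at most $d+2$ directions in general position \cite{DD,CR}. Sphericity is known for $d \le 2$, for $n-d \le 3$, for cyclic zonotopes \cite{SZ}, and for $d+1$ directions in general position (Bailey; see \cite{Rei}). Liu disproved both statements by probabilistic constructions \cite{Liu18,Liu20}, and Gu and Knauer \cite{GK} recently disproved two related conjectures on general oriented matroids. The problem that remains is to say where the two statements are true.

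We solve this problem for classes of zonotopes closed under deletion, series extension and parallel extension. In such a class, either statement holds for all members if and only if all members are series-parallel. To our knowledge, both questions were open for series-parallel graphs, and also for $d+2$ directions not in general position. The answers are yes in the first case and no in the second. The result classifies classes rather than single zonotopes: a cyclic zonotope, for instance, has both properties although it is usually not series-parallel.

The method is adapted from Liu's proof that the triangulations of the product of a tetrahedron and a simplex are flip-connected \cite{Liu16}. He uses a quasiorder on the cells to locate a region, and makes preparatory flips inside that region only. Our version has two parts:
\begin{enumerate}
\item Put a quasiorder on the paths through a subnetwork, and locate the equivalence classes that obstruct a sweep.
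\item Rearrange the subdivision inside these classes. No circuit from outside can cut through such a class, so the rest of the subdivision does not interfere.
\end{enumerate}
The underlying digraph is that of an oriented matroid program \cite[Chapter 10]{OM}. The theorem of Sturmfels and Ziegler \cite{SZ} requires it to have no cycles, which fails here. Such cycles were studied as obstructions in \cite{MR}, and in \cite{DD}, where it is observed that they must be broken before a sweep can pass. For the converse we let them lock one another, following the idea of a self-supporting set of circuits from \cite{Liu18}.

Section 2 recalls liftings, flips and the two kinds of extension. Section 3 specializes to series-parallel networks. Section 4 sets up the quasiorder and the topological tools, and Section 5 proves the theorems.

\section{Tilings of general zonotopes}

\subsection{Liftings and flips}

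Let $V$ be a configuration of $n$ labeled nonzero real vectors, of rank $d$. Repeated vectors are allowed. The \emph{nullity} of a subset is its size minus its rank. A \emph{circuit} is a linear dependence of minimal nonempty support, taken up to positive scaling. A \emph{signature} is a function $\sigma$ from circuits to $\{-,0,+\}$ with $\sigma(-C) = -\sigma(C)$. A \emph{height function} $h : V \to \R$ induces the signature $C \mapsto \sign \sum_v h(v)C(v)$.

\begin{defn}
A signature is a \emph{lifting} if, on the circuits inside any subset of nullity two, it is induced by some height function. It is \emph{coherent} if one height function induces it on all circuits. We write $\sigma \le \rho$ if $\sigma(C) = \rho(C)$ whenever $\rho(C) \neq 0$.
\end{defn}

The next statement combines the Bohne--Dress theorem \cite{RZ} with Las Vergnas's description of extensions \cite[Theorem 7.1.8]{OM}.

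\begin{prop}
The poset of liftings of $V$ is isomorphic to the refinement poset of zonotopal subdivisions of $\sum_{v \in V}[0,v]$, with labeled generators. The zero signature is the trivial subdivision. The tilings by parallelotopes are the liftings that vanish on no circuit, and two tilings are related by a flip exactly when they differ on a single pair $\pm C$.
\end{prop}

The \emph{Baues poset} $\ms B(V)$ consists of the nonzero liftings. It is the extension poset of the dual oriented matroid. Its coherent elements form a subposet $\ms B_\coh(V)$, which is a sphere of dimension $n-d-1$. These posets depend only on the oriented matroid and on the realization, respectively, and neither changes if vectors are rescaled by nonzero numbers.

Given liftings $\sigma$ and $\rho$, let $\sigma \circ \rho$ agree with $\sigma$ where $\sigma$ is nonzero and with $\rho$ elsewhere. It is a lifting, since on each subset of nullity two it is induced by a height function $h + \epsilon h'$.

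\begin{prop} \label{rigid}
Suppose $n - d \ge 2$. Let $\sigma$ be a tiling and $\ms S$ a nonempty set of circuits. Assume that every lifting $\rho$ which satisfies $\rho(C) \in \{0,\sigma(C)\}$ on $\ms S$, and which vanishes somewhere on $\ms S$, is zero. Then $\ms B(V)$ and the flip graph of $V$ are disconnected.
\end{prop}

\begin{proof}
The liftings that agree with $\sigma$ on $\ms S$ are closed under going down in $\ms B(V)$, and by assumption also under going up. They include $\sigma$ and exclude $-\sigma$. Two tilings related by a flip on $C$ have a common upper bound that vanishes only on $\pm C$, and this bound is nonzero because $n-d \ge 2$.
\end{proof}

\subsection{Series and parallel extension}

A \emph{parallel extension} adds a copy of a vector. A \emph{series extension} at $v$ adds a coordinate, replaces $v$ by the two vectors $(v,1)$ and $(0,-1)$, and replaces every other $w$ by $(w,0)$. We call $V$ \emph{series-parallel} if its matroid is that of a graph with no $K_4$ minor. Graphs may have multiple edges.

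\begin{prop} \label{minors}
If $V$ is not series-parallel, it has a subconfiguration which either
\begin{enumerate}
\item[(a)] has nullity two and at least four pairs $\pm C$ of circuits, or
\item[(b)] has the matroid of a subdivision of $K_4$.
\end{enumerate}
\end{prop}

\begin{proof}
A matroid with no minor $U_{2,4}$ or $M(K_4)$ is series-parallel, and a real-representable matroid with no minor $U_{2,4}$ is regular \cite{Oxl}. Write an excluded minor as $V/I \setminus D$ with $I$ independent, so that $V \setminus D$ has the same nullity as the minor. A minor $U_{2,4}$ gives (a). If there is none, the dual of $V \setminus D$ is a regular matroid of rank three containing $M(K_4)$. Its other elements must be loops or parallel to elements of $M(K_4)$. Deleting the coloops of $V \setminus D$ gives (b).
\end{proof}

Suppose no two vectors of $V$ are parallel. To \emph{inflate} $v$ by $(p,q)$, make a series extension at $v$, and then take $p$ copies of the first new vector and $q$ copies of the second, numbered from $0$. A \emph{strand} of $v$ is a choice $(x,y)$ of one copy of each. Strands are ordered componentwise. After some elements have been inflated, there are two kinds of circuits. A \emph{short} circuit is a difference of two copies. A \emph{long} circuit is a circuit of $V$ in which each inflated element is replaced by one of its strands.

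\begin{prop} \label{inflate}
The following hold for an inflation of $V$.
\begin{enumerate}
\item[(a)] Let $\sigma$ be a nowhere zero signature that is positive on each later copy minus each earlier copy. Suppose that every choice of one strand for each inflated element gives a lifting of $V$, and that $\sigma(C)$ is weakly increasing in the strand of $v$ whenever $C(v) > 0$. Then $\sigma$ is a tiling.
\item[(b)] If a lifting vanishes on two long circuits that differ in one copy only, it vanishes on the difference of those copies. If it vanishes on all short circuits, its values on long circuits do not depend on the strands.
\end{enumerate}
\end{prop}

\begin{proof}
The nullity of a subset is the nullity of its set of distinct vectors plus the number of surplus copies. Consider a subset of nullity two. With no surplus copy, it lies in one choice of strands. With two, it contains only short circuits, and the numbering of the copies is a height function for it. With one, it either contains just two circuits up to sign, whose signs are unconstrained, or contains two long circuits $C$, $C'$ and a short circuit proportional to $C' - C$. In the last case the lifting condition follows from the monotonicity in (a), and it implies (b).
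\end{proof}

\section{Series-parallel networks}

\subsection{Paths and cycles}

A graph gives the configuration of vectors $e_u - e_v$, one for each edge $uv$. Its circuits are the oriented cycles. A graphic matroid has only one orientation up to sign changes \cite[Section 7.9]{OM}, so any configuration with a graphic matroid has the same liftings as the graph. A subgraph of nullity two imposes a condition only if it contains a \emph{theta}, that is, three internally disjoint paths with the same ends. The condition is that the signs of the three cycles come from a weak ordering of the three paths.

A \emph{network} is a graph with a source and a sink, built from single edges by series composition and parallel composition. We fix one such construction and call the graphs that occur in it \emph{subnetworks}. A parallel subnetwork is written $H = H' \parallel H''$. Each block of a graph with no $K_4$ minor is a network \cite{Duf}. Joining the blocks in series changes no cycle, so it is enough to study networks.

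Let $G$ be a network, and for a subnetwork $H$ let $P(H)$ be the set of paths in $H$ from its source to its sink. Up to sign, every cycle of $G$ has the form $\beta - \alpha$ with $\alpha \in P(H')$ and $\beta \in P(H'')$, for a unique parallel subnetwork $H$. We say that the cycle \emph{belongs} to $H$, and we also refer to it as the \emph{pair} $(\alpha,\beta)$.

Two paths in $P(H)$ are \emph{adjacent} if their difference is a cycle. Equivalently, they agree outside some parallel subnetwork and pass through different parts of it. By induction, $P(H)$ is connected under adjacency. An \emph{outer path} of $H$ is a path in $G$ from the source of $H$ to its sink that uses no edge of $H$.

\subsection{Liftings of a network}

Fix a signature $\sigma$. For adjacent paths $\delta$, $\delta'$, we say that there is a \emph{step} $\delta \to \delta'$ if $\sigma(\delta' - \delta) \ge 0$. The step is \emph{strict} if this sign is $+$. A map $g : P(H) \to \{-,0,+\}$ is \emph{monotone} if $g(\delta) \le g(\delta')$ for every step $\delta \to \delta'$, and the two values are not both zero when the step is strict. For an outer path $\gamma$ of $H$, put $g_\gamma(\delta) = \sigma(\delta - \gamma)$.

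If $H$ is parallel, call a pair $(\alpha,\beta)$ \emph{forced} if for some outer path $\gamma$ the values $g_\gamma(\alpha)$ and $g_\gamma(\beta)$ are different or are both zero.

\begin{prop} \label{conditions}
The following are true.
\begin{enumerate}
\item[(a)] A signature $\sigma$ is a lifting if and only if each parallel subnetwork $H$ satisfies
\begin{equation} \label{inner}
\begin{split}
&\alpha \mapsto \sigma(\alpha - \beta) \text{ is monotone on } P(H') \text{ for all } \beta \in P(H''), \\
&\beta \mapsto \sigma(\beta - \alpha) \text{ is monotone on } P(H'') \text{ for all } \alpha \in P(H').
\end{split}
\end{equation}
\item[(b)] If $\sigma$ is a lifting, every $g_\gamma$ is monotone.
\item[(c)] Let $\sigma$ be a lifting, and let $\sigma'$ differ from it only on cycles belonging to $H$. Then $\sigma'$ is a lifting if and only if it satisfies \eqref{inner} at $H$ and agrees with $\sigma$ on the forced pairs.
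\end{enumerate}
\end{prop}

\begin{proof}
Two adjacent paths, together with a path that joins their ends and is otherwise disjoint from them, form a theta. The weak ordering condition on this theta is the condition in the definition of a monotone map. This gives (b) and the necessity of \eqref{inner}.

The smallest subnetwork $H$ containing a given theta is parallel, since a theta is 2-connected. The theta then consists of a cycle $\beta - \alpha$ belonging to $H$ and an ear. The cycle contains both terminals of $H$, so the ear lies in $H'$ or in $H''$. It therefore turns $\alpha$ or $\beta$ into an adjacent path, and the theta is covered by \eqref{inner}. This proves (a).

For (c), consider a theta that contains a cycle $\beta - \alpha$ belonging to $H$. If it lies in $H$, it is covered by \eqref{inner} at $H$. Otherwise its ear is an outer path $\gamma$. This theta determines the sign of $\beta - \alpha$ when $g_\gamma(\alpha)$ and $g_\gamma(\beta)$ are different or both zero, and it allows every sign otherwise.
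\end{proof}

The forced pairs, and the signs they must take, depend only on cycles that do not belong to $H$.

\section{Tools}

\subsection{The quasiorder on paths}

Let $\sigma$ be a lifting of $G$ and $H$ a subnetwork. For $\delta$, $\delta' \in P(H)$, write $\delta \preceq \delta'$ if a sequence of steps leads from $\delta$ to $\delta'$. This is a quasiorder. An equivalence class is \emph{cyclic} if it contains a strict step, and $H$ is \emph{acyclic} if it has no cyclic class.

Equivalently, $H$ is acyclic if it has a \emph{potential}: a function $\phi : P(H) \to \R$ with
\[
\sign(\phi(\delta') - \phi(\delta)) = \sigma(\delta' - \delta) \qquad \text{for all adjacent } \delta, \delta'.
\]
Potentials add under series composition, so a series composition of acyclic networks is acyclic.

Cyclic classes do occur. Let each of $H'$ and $H''$ be two double edges in series, so that its paths are indexed by $\{0,1\}^2$. Order the two edges of each double edge by their indices, and let $\sigma(\beta - \alpha) = +$ exactly when $\alpha \le \beta$. The paths $01$ and $10$ of the two parts then form a cyclic class. If every edge of $K_{2,3}$ is doubled, deleting any one edge leaves a network that contains this one. So there is no edge at which the sweep of \cite{SZ} could start.

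The whole argument rests on the following observation.

\begin{prop} \label{uncut}
No pair $(\alpha,\beta)$ with $\alpha$ and $\beta$ in the same cyclic class is forced.
\end{prop}

\begin{proof}
Each $g_\gamma$ is monotone, hence constant on the class. The constant is not zero, because the class contains a strict step.
\end{proof}

\begin{lem} \label{repair}
Let $H$ be parallel, let $\sigma$ be a lifting for which $H'$ and $H''$ are acyclic, and let $t \in \{-,+\}$. Obtain $\sigma'$ from $\sigma$ by giving the sign $t$ to every pair $(\alpha,\beta)$ of $H$ that lies in a cyclic class. Then $\sigma'$ is a lifting for which $H$ is acyclic.
\end{lem}

\begin{proof}
Choose $\phi_0 : P(H) \to \R$ constant on classes and strictly increasing from each class to any later one. Let $\phi'$ and $\phi''$ be potentials on $H'$ and $H''$, and let $M$ be large. On the cyclic classes, let $\phi_1$ equal $\phi'$ on $P(H')$ and $\phi'' + tM$ on $P(H'')$. Elsewhere let $\phi_1 = 0$.

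For small $\epsilon > 0$, the function $\phi_0 + \epsilon\phi_1$ is a potential on $H$ for $\sigma'$. Indeed, $\phi_0$ gives the correct sign for adjacent paths in different classes or in a common class that is not cyclic, and $\phi_1$ gives it in a common cyclic class. The existence of a potential implies \eqref{inner} at $H$. Propositions \ref{uncut} and \ref{conditions}(c) now show that $\sigma'$ is a lifting.
\end{proof}

\subsection{Maps of posets}

We use two standard criteria. The first is due to Quillen \cite{Qui}, and the second to Babson (see \cite{SZ}).

\begin{prop} \label{fiber}
An order-preserving map $r : X \to Y$ of finite posets is a homotopy equivalence if either of the following holds.
\begin{enumerate}
\item[(a)] $r^{-1}(Y_{\le y})$ is contractible for all $y$.
\item[(b)] $r^{-1}(y)$ is contractible for all $y$, and $r^{-1}(y) \cap X_{\le x}$ is contractible whenever $y \le r(x)$.
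\end{enumerate}
\end{prop}

\begin{prop} \label{convex}
The sign vectors taken by finitely many linear functionals on a nonempty convex set $U \subseteq \R^k$ form a contractible poset, when ordered as liftings are.
\end{prop}

\begin{proof}
For each sign vector $x$ that occurs, the points whose sign vector is at most $x$ form a nonempty, convex, relatively open subset of $U$. By McCord's theorem \cite{McC}, the sign map is a weak homotopy equivalence from $U$ to the poset.
\end{proof}

\subsection{Forgetting the cycles of one subnetwork}

For each parallel subnetwork $H$ of $G$, fix one pair $C_H$ belonging to it and a sign $s(H) \in \{-,0,+\}$. Call a lifting \emph{admissible} if $\sigma(C_H) = s(H)$ whenever $s(H) \neq 0$.

\begin{lem} \label{forget}
Let $H$ be parallel, and let $\ms F$ be a family of subnetworks that includes $H'$ and $H''$ and has no member containing $H$. Let $X$ be the poset of admissible liftings for which all members of $\ms F$ are acyclic. Let $X^a \subseteq X$ consist of those for which $H$ is also acyclic. Let $r$ be restriction to the cycles that do not belong to $H$. Then both $X \to r(X)$ and $X^a \to r(X)$ are homotopy equivalences.
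\end{lem}

\begin{proof}
We check Proposition \ref{fiber}(b). Fix $\tau \in r(X)$. Let $F$ be the fiber over $\tau$ in $X$ or in $X^a$, or the part of that fiber below an element $\sigma$ of the same poset with $\tau \le r(\sigma)$.

First, $F$ is nonempty. The fiber in $X$ is nonempty by definition. Lemma \ref{repair}, with $t = s(H)$ if this sign is nonzero, gives an element $\rho$ of the fiber in $X^a$. If $\sigma$ is given, then $\sigma \circ \rho$ is admissible, lies below $\sigma$, and restricts to $\tau$. It is in $X$, because acyclicity of the members of $\ms F$ depends only on $\tau$. If $\sigma \in X^a$, then so is $\sigma \circ \rho$: add a small multiple of a potential for $\rho$ to one for $\sigma$.

By Proposition \ref{conditions}(c), an element of the set $F$ taken in $X$ is the same as a sign function $c(\alpha,\beta)$ that satisfies \eqref{inner} and has prescribed values on certain pairs. These are the forced pairs, the pair $C_H$ if $s(H) \neq 0$, and the pairs where $\sigma$ is nonzero if $\sigma$ is given.

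Let $U$ be the set of functions $\psi : P(H') \times P(H'') \to \R$ that have the prescribed signs, and such that every $\psi(\alpha,\cdot)$ and every $-\psi(\cdot,\beta)$ is a potential for $\tau$. This set is convex, and $\sign\psi \in F$ for all $\psi \in U$. Conversely, let $c \in F$, and take potentials $\phi'$, $\phi''$ on $H'$, $H''$. Define
\[
\psi(\alpha,\beta) =
\begin{cases}
0 & \text{if } c(\alpha,\beta) = 0, \\
M\,c(\alpha,\beta) + \phi''(\beta) - \phi'(\alpha) & \text{otherwise.}
\end{cases}
\]
For large $M$, condition \eqref{inner} shows that $\psi \in U$, and $\sign \psi = c$. Hence $F$ is contractible by Proposition \ref{convex}.

If $F$ is taken in $X^a$, let $U$ instead be the set of functions $\phi : P(H) \to \R$ that restrict to potentials for $\tau$ on $H'$ and $H''$, and for which $\phi(\beta) - \phi(\alpha)$ has the prescribed signs. This set is convex too. The sign functions of $\phi(\beta) - \phi(\alpha)$ on $U$ are exactly the elements of $F$, so Proposition \ref{convex} applies again.
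\end{proof}

\section{The main proof}

We can now state the two halves of the classification.

\begin{thm} \label{yes}
Let $V$ be series-parallel. Then $\ms B(V)$ is homotopy equivalent to $S^{n-d-1}$. If $V$ is the configuration of a graph, the inclusion of $\ms B_\coh(V)$ is a homotopy equivalence. The flip graph of $V$ is connected, and its diameter equals the number of pairs $\pm C$ of circuits.
\end{thm}

\begin{thm} \label{no}
Suppose $V$ is not series-parallel. Then deletions, series extensions and parallel extensions turn $V$ into a configuration of nullity at least two whose Baues poset and flip graph are both disconnected.
\end{thm}

The three operations preserve the property of being series-parallel, and the two theorems give the following.

\begin{cor}
For a class of configurations closed under deletion, series extension and parallel extension, the following are equivalent.
\begin{enumerate}
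\item Every member has a connected flip graph.
\item Every member satisfies $\ms B(V) \simeq S^{n-d-1}$.
\item Every member is series-parallel.
\end{enumerate}
\end{cor}

The proof of Theorem \ref{yes} has three phases. Phase I removes the cyclic classes, Phase II determines the homotopy type, and Phase III treats flips. Throughout these phases $G$ is a network. Theorem \ref{no} is proved afterwards.

\subsection{Phase I}

Fix the pairs $C_H$ and the signs $s(H)$ as in Section 4.3. For a network $K$ occurring in $G$, let $\ms A(K)$ be the poset of admissible liftings of $K$ for which all subnetworks of $K$ are acyclic.

\begin{claim} \label{phaseI}
The poset of admissible liftings of $G$ is homotopy equivalent to $\ms A(G)$.
\end{claim}

\begin{proof}
List the parallel subnetworks as $H_1,\dots,H_g$, so that each comes after all those it contains. Let $X_k$ be the poset of admissible liftings for which $H_1,\dots,H_k$ are acyclic. Each of $H_k'$ and $H_k''$ is a series composition of edges and earlier members of the list, so both are acyclic for every element of $X_{k-1}$. Lemma \ref{forget}, with $H = H_k$ and $\ms F = \{H_1,\dots,H_{k-1},H_k',H_k''\}$, gives $X_{k-1} \simeq X_k$. Finally, $X_0$ is the poset of all admissible liftings and $X_g = \ms A(G)$.
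\end{proof}

\subsection{Phase II}

\begin{claim} \label{phaseII}
Each $\ms A(K)$ is contractible.
\end{claim}

\begin{proof}
We induct on $K$. For an edge the poset is a point, and for a series composition it is the product of the posets of the two parts. Let $K = K' \parallel K''$. Apply Lemma \ref{forget} to the network $K$, with $H = K$ and with $\ms F$ the family of all proper subnetworks. Then $X^a = \ms A(K)$. Any liftings of $K'$ and $K''$ extend to $K$ by giving all pairs the same nonzero sign, which can be chosen to respect $s(K)$. Hence $r(X) = \ms A(K') \times \ms A(K'')$, and this is contractible.
\end{proof}

Now consider the order-preserving map $\pi(\sigma) = (\sigma(C_H))_H$ from liftings to sign vectors. Suppose $\sigma$ vanishes on all cycles in $H'$ and in $H''$. Since $P(H')$ and $P(H'')$ are connected, \eqref{inner} shows that $\sigma$ is constant on the pairs of $H$. By induction, $\pi(\sigma) = 0$ only for $\sigma = 0$. So $\pi$ maps $\ms B(G)$ to the poset of nonzero sign vectors.

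For a nonzero sign vector $s$, the liftings with $\pi(\sigma) \le s$ are the admissible ones. They form a contractible poset by Claims \ref{phaseI} and \ref{phaseII}. Thus $\pi$ is a homotopy equivalence, by Proposition \ref{fiber}(a).

The same holds for the restriction of $\pi$ to $\ms B_\coh(G)$. The height functions that induce admissible liftings form a convex set, so by Proposition \ref{convex} it is enough to find one. Treat $H_1,\dots,H_g$ in order, and add a constant to the heights of the edges of $H_k''$ that enter its sink. This adjusts the height of $C_{H_k}$ freely and does not affect the earlier cycles.

It follows that the inclusion $\ms B_\coh(G) \to \ms B(G)$ is a homotopy equivalence, and hence $\ms B(G) \simeq S^{n-d-1}$.

\subsection{Phase III}

Let $\sigma_0$ give the sign $+$ to every pair $(\alpha,\beta)$ of every parallel subnetwork. It is a tiling by Proposition \ref{conditions}(a).

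\begin{claim} \label{phaseIII}
Every tiling $\sigma \neq \sigma_0$ has a flip that makes a negative pair positive.
\end{claim}

\begin{proof}
We first choose a parallel subnetwork $H$ and a set $K \subseteq P(H)$.

\emph{Case 1:} some subnetwork is not acyclic. Let $H$ be a minimal one, which must be parallel, and let $K$ be a cyclic class. Since $H'$ and $H''$ are acyclic, $K$ meets both $P(H')$ and $P(H'')$. It therefore contains a step from $P(H'')$ to $P(H')$, that is, a negative pair. No pair in $K$ is forced, by Proposition \ref{uncut}.

\emph{Case 2:} all subnetworks are acyclic. Let $H$ be maximal among the parallel subnetworks that have a negative pair, and let $K = P(H)$. For an outer path $\gamma$, the cycles $\delta - \gamma$ all belong to one larger subnetwork, where $\sigma$ agrees with $\sigma_0$. So $g_\gamma$ is a nonzero constant, and no pair is forced.

In both cases, take potentials $\phi'$, $\phi''$ on $H'$, $H''$. Among the negative pairs in $K$, choose $(\alpha,\beta)$ with $\phi''(\beta) - \phi'(\alpha)$ as large as possible. Suppose $\beta \to \beta'$ is a step in $P(H'')$ and $(\alpha,\beta')$ is negative. Then $\beta \preceq \beta' \preceq \alpha$, so $\beta' \in K$. All steps of a tiling are strict, so $\phi''(\beta') > \phi''(\beta)$, contrary to our choice. In the same way, $(\alpha',\beta)$ is positive for every step $\alpha' \to \alpha$ in $P(H')$. Hence \eqref{inner} still holds after $(\alpha,\beta)$ is made positive, and Proposition \ref{conditions}(c) shows that the result is a tiling.
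\end{proof}

This proves connectivity. For the diameter we use an argument of Reiner and Roichman \cite{RR}. Let $N$ be the number of pairs, and let $\nu(\sigma)$ be the number that are negative in $\sigma$. By Claim \ref{phaseIII}, applied to $\sigma$ and to $-\sigma$, the distances from $\sigma$ to $\sigma_0$ and to $-\sigma_0$ are $\nu(\sigma)$ and $N - \nu(\sigma)$. The two routes between any two tilings, through $\sigma_0$ and through $-\sigma_0$, have total length $2N$. So the diameter is at most $N$, and the tilings $\pm\sigma_0$ attain this value. This proves Theorem \ref{yes}.

\subsection{Proof of Theorem \ref{no}}

By deleting elements, we may assume that $V$ has no coloops and is itself of one of the two types in Proposition \ref{minors}. In each case we inflate $V$ and apply Proposition \ref{rigid}.

\subsubsection{Case 1: nullity two}

After rescaling the vectors, we can divide $V$ into $m \ge 4$ groups and choose $t_1 < \dots < t_m$ so that the dependences are the functions with value $x + yt_i$ on group $i$. Up to sign, the circuits are $K_1,\dots,K_m$, where $K_j$ has coefficient $t_i - t_j$ on group $i$. A signature of $V$ is a lifting exactly when its values on the $K_j$ are the signs of an affine function at the points $t_j$.

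Inflate one element in each of the first four groups by $(2,3)$. Their strands $\alpha_1,\dots,\alpha_4$ lie in $A = \{0,1\} \times \{0,1,2\}$. We write $K_j(\alpha)$ for the long circuits. For $j \le 4$, the circuit $K_j(\alpha)$ does not depend on $\alpha_j$. For $\xi,\eta \in A$, put $\bar\xi = (1,2) - \xi$, and let $\kappa(\xi,\eta)$ be $+$ if $\xi \le \eta$ and $-$ otherwise. Set
\[
a = \kappa(\bar\alpha_2,\alpha_3), \qquad b = \kappa(\alpha_1,\alpha_4).
\]
Define $\sigma$ on short circuits by the numbering of the copies, and on long circuits by
\[
\big(\sigma(K_1(\alpha)),\dots,\sigma(K_m(\alpha))\big) = (a,\ b,\ b,\ -a,\ \dots,\ -a).
\]
This sequence has exactly one sign change, so it is a lifting of $V$. The sign $a$ is weakly increasing in $\alpha_2$ and $\alpha_3$, while $b$ is weakly decreasing in $\alpha_1$ and weakly increasing in $\alpha_4$. These directions match the signs of the coefficients $t_i - t_j$. Thus $\sigma$ is a tiling by Proposition \ref{inflate}(a).

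Let $B = \{01,02,10,11\} \subset A$, and note that $\bar B = B$. Form a digraph $\Gamma$ on $B$ and a disjoint copy $B'$, with an arc $\xi \to \eta'$ if $\kappa(\xi,\eta) = +$ and an arc $\eta' \to \xi$ otherwise. It is strongly connected, since it contains the cycles
\[
01 \to 01' \to 02 \to 02' \to 10 \to 10' \to 01, \qquad
10 \to 10' \to 11 \to 11' \to 02 \to 02' \to 10.
\]
In particular, every row and column of $\kappa$ on $B \times B$ contains both signs.

Let $\ms S = \{K_j(\alpha) : j \le 4,\ \alpha \in B^4\}$, and let $\rho$ be as in Proposition \ref{rigid}. Call $\alpha \in B^4$ \emph{flat} if $\rho$ vanishes on every $K_j(\alpha)$.

\begin{claim} \label{flat}
Let $\alpha \in B^4$ and $\rho(K_j(\alpha)) = 0$. If $j \in \{1,2\}$ and $a = b$, or if $j \in \{3,4\}$ and $a = -b$, then $\alpha$ is flat.
\end{claim}

\begin{proof}
Let $\ell$ be an affine function whose signs at the $t_i$ are the values $\rho(K_i(\alpha))$. Multiplying by $a$, we may assume $a = +$. If $b = +$, then $\ell \ge 0$ at $t_1,t_2,t_3$ and $\ell(t_4) \le 0$. Such a function is zero if it vanishes at $t_1$ or $t_2$. If $b = -$, then $\ell(t_1) \ge 0$ and $\ell \le 0$ at $t_2,t_3,t_4$. Such a function is zero if it vanishes at $t_3$ or $t_4$.
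\end{proof}

Some $K_j(\alpha) \in \ms S$ has $\rho(K_j(\alpha)) = 0$. We are free to change $\alpha_j$, and can do so to give $ab$ either sign. So a flat tuple exists.

Starting from a flat tuple, keep $\alpha_2$ and $\alpha_3$ fixed, and regard $(\alpha_1,\alpha_4)$ as an arc of $\Gamma$. By Claim \ref{flat}, the tuple stays flat if we replace $\alpha_1$ by any value in $B$ with $b = a$, or $\alpha_4$ by any value in $B$ with $b = -a$. If $a = +$, these moves take us to any arc whose head is an endpoint of the present arc. If $a = -$, they take us to any arc whose tail is such an endpoint. As $\Gamma$ is strongly connected, we can reach every $(\alpha_1,\alpha_4) \in B^2$. The same argument applies to $(\bar\alpha_2,\alpha_3)$ with $\alpha_1$ and $\alpha_4$ fixed. Hence every tuple in $B^4$ is flat.

Apply Proposition \ref{inflate}(b) to the pairs of strands $\{01,11\}$, $\{10,11\}$ and $\{01,02\}$. The first ties the two copies of the first vector, and the other two tie the three copies of the second. So $\rho$ vanishes on all short circuits. Its values on long circuits are then independent of the strands, and therefore zero. Thus $\rho = 0$, as Proposition \ref{rigid} requires.

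\paragraph{An explicit example.}
Take $w_1 = (1,0)$, $w_2 = (-2,1)$, $w_3 = (1,-2)$ and $w_4 = (0,1)$, for which $t_i = i$. The inflation consists of
\[
\text{two copies of } (w_i,e_i) \quad\text{and}\quad \text{three copies of } (0,-e_i), \qquad i = 1,\dots,4,
\]
in $\R^2 \times \R^4$. These twenty vectors generate a zonotope whose flip graph and Baues poset are disconnected. They take $d+2 = 8$ directions. This is the least possible excess over $d$, because a configuration with at most $d+1$ directions is series-parallel.

\subsubsection{Case 2: a subdivision of $K_4$}

Here we start from the following result of Liu.

\begin{prop}[{\cite[Section 4]{Liu18}}] \label{liu}
There are a graph $\Pi$ on four vertices, a tiling $\tau$ of $\Pi$, and a nonempty set $\ms C$ of oriented triangles, all positive under $\tau$, with the following property. For each $C \in \ms C$, there are three edges joining the vertices of $C$ to the fourth vertex, such that the three triangles they form with the edges of $C$, oriented so that their sum is $C$, lie in $\ms C$.
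\end{prop}

Fix such a choice for each $C$. Call the three edges \emph{new} for $C$, and call the three triangles its \emph{successors}. Pass to a minimal nonempty subset of $\ms C$ closed under successors, so that each member can be reached from every other. Delete the edges that lie in no member.

Every remaining edge is new for some member. Indeed, it lies in some $C$ and is avoided by a successor of $C$. On a chain of successors leading from that successor back to $C$, it must enter as a new edge.

Orient the edges between $i$ and $j$ from $i$ to $j$, for $i < j$, and number them $0,\dots,k_{ij}-1$ in the increasing order given by $\tau$. In $V$, inflate one edge on the path from $i$ to $j$ by $(k_{ij},2)$. Map its strands to the edges of $\Pi$ between $i$ and $j$ by
\[
\theta(x,0) = 0, \qquad \theta(x,1) = x.
\]
This map is order-preserving, and it sends long circuits to cycles of $\Pi$. Define $\sigma$ on short circuits by the numbering of the copies, and on long circuits by $\sigma(C) = \tau(\theta(C))$. Each choice of strands selects a copy of $K_4$ in $\Pi$, and $\tau$ is monotone in parallel edges. So $\sigma$ is a tiling by Proposition \ref{inflate}(a).

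Let $\ms S = \theta^{-1}(\ms C)$, and let $\rho$ be as in Proposition \ref{rigid}. Suppose $\rho(\tilde C) = 0$, where $\theta(\tilde C) = C \in \ms C$. Choose \emph{any} strands lying over the three new edges for $C$. They give $\tilde C = C_1 + C_2 + C_3$ with all $C_i \in \ms S$, so $\rho(C_i) \ge 0$. The cycle $Q = C_1 + C_2$ forms a theta with $C_1$ and $C_2$, whence $\rho(Q) \ge 0$. The cycles $Q$, $C_3$ and $\tilde C$ also form a theta, so $\rho(Q) = \rho(C_3) = 0$. The first theta then gives $\rho(C_1) = \rho(C_2) = 0$.

By following successors, we find that $\rho$ vanishes on some circuit over every member of $\ms C$. Fix $i < j$, and take a member for which the edge $0$ between $i$ and $j$ is new. By the previous paragraph, $\rho$ vanishes on a family of long circuits in which the strand between $i$ and $j$ runs through all of $\theta^{-1}(0)$ while the other strands stay fixed. The set $\theta^{-1}(0)$ consists of $(0,1)$ and all the $(x,0)$. By Proposition \ref{inflate}(b), $\rho$ vanishes on all short circuits between $i$ and $j$.

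This holds for all six pairs, so $\rho$ is independent of the strands and comes from a lifting of $K_4$. That lifting vanishes on all four triangles, and hence on the three quadrilaterals. Thus $\rho = 0$, and Theorem \ref{no} follows from Proposition \ref{rigid}. \qed

\end{document}
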